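# $k$-Sliced Mutual Information: The Optimal Order of the Monte Carlo Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-sliced mutual information ($k$-SMI) is estimated by averaging mutual information over $m$ random pairs of $k$-dimensional projections. Goldfeld, Greenewald, Nuradha, and Reeves bounded the resulting Monte Carlo (MC) error by $O(\sqrt{t/m})$. Here $t=k\kappa/d$, where $d$ is the ambient dimension and $\kappa$ is a condition number formed from the covariance and Fisher information matrices. We show that $t$ can be replaced by
$$\Psi(k,t)=\log(1+k\wedge t)+\big(\log\log(e+t)\big)^2$$
for all $k$, all dimensions, and under the same hypotheses. For two $d$-dimensional variables with $d\ge 2k$, this order is optimal whenever $t$ exceeds an absolute constant. For $k=1$ it is also optimal for small $t$. We further prove a dimension-free bound that requires only finite second moments and finite entropy.

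## 1 Introduction

Sliced mutual information (SMI) [2] measures the dependence between high-dimensional variables through their random one-dimensional projections. Its extension to $k$-dimensional projections [1] is
$$\mathsf{SI}_k(X;Y)=\mathbb E\big[i_{XY}(A,B)\big],\qquad i_{XY}(A,B):=\mathsf I(A^\top X;B^\top Y),$$
where $A$ and $B$ are independent and uniform on the Stiefel manifolds $\mathrm{St}(k,d_x)$ and $\mathrm{St}(k,d_y)$. In practice the expectation is replaced by an average over $m$ draws, so the number of draws needed is governed by $\operatorname{Var}(i_{XY})$. The main estimate of [1, Theorem 1] is
$$\operatorname{Var}(i_{XY})\lesssim k\kappa\big(d_x^{-1}+d_y^{-1}\big),\qquad \kappa:=\|\mathrm J(X,Y)\|_{\rm op}\big(\|\Sigma_X\|_{\rm op}\vee\|\Sigma_Y\|_{\rm op}\big),\tag{1}$$
where $\mathrm J$ is the Fisher information matrix.

This bound deteriorates quickly when the dependence is strong. If $X$ is standard Gaussian and $Y$ is $X$ plus Gaussian noise of size $\varepsilon$, then $\kappa\asymp\varepsilon^{-2}$. The bound also gives nothing for densities with jumps.

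Later work has studied optimized slices [3] and limitations of the population value [4], but we know of no improvement of (1). In a related setting, Reeves and Pfister [5, Lemma 10] bounded the variance of mutual information over a Gaussian measurement matrix, for signals with i.i.d. entries.

### 1.1 Contributions

Theorem 1 replaces each term $t=k\kappa/d$ in (1) by $\Psi(k,t)$. Since $\Psi(k,t)\le 2t$, the new bound is never worse in order. For fixed $k$, the dependence on $\kappa$ drops from linear to $(\log\log\kappa)^2$. Theorem 2 removes the Fisher information hypothesis.

Theorem 3 shows that both terms of $\Psi$ are necessary. The first arises from the log-determinant of a nearly square random matrix. The second arises from the Perron tree construction of Kakeya sets. In particular, no distribution-free variance bound exists, even for $k=1$ in the plane.

The proof of (1) rests on a Lipschitz bound for projected entropy. We instead compare the entropy of a fixed projection with that of a randomly perturbed one. This comparison costs only the logarithm of the number of length scales in the distribution.

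## 2 Background and Preliminaries

### 2.1 Notation and Definitions

**Notation.** The letters $C,c>0$ denote absolute constants, which may change between occurrences. A *Gaussian matrix* has i.i.d. $\mathcal N(0,1)$ entries, and $M^+$ is the pseudoinverse of $M$. We write $\Sigma_X$ for the covariance matrix of $X$, and $a\wedge b$, $a\vee b$ for the minimum and maximum. Logarithms are natural.

**Information measures.** Differential entropy is denoted by $\mathsf h$. If $V$ has conditional density $f$ given $W$, then
$$\mathrm J(V|W):=\mathbb E\big[\nabla\log f(V|W)\,\nabla\log f(V|W)^\top\big].$$
Finiteness is understood in the Sobolev sense. We use the following standard facts (see [13]):

- $\mathrm J(V|W)\preceq \mathrm J(V|W,W')$.
- $\mathrm J(V_1|V_2,W)$ is a diagonal block of $\mathrm J(V_1,V_2|W)$.
- $\mathrm J(MV|W)\preceq (M^+)^\top \mathrm J(V|W)M^+$ when $M$ has full row rank.
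- $\|\mathrm J(V|W)\|_{\rm op}\|\Sigma_V\|_{\rm op}\ge1$.

**Concentration.** We use the Efron–Stein and Gaussian Poincaré inequalities. We also use the Poincaré inequality $\operatorname{Var}f\le (C/d)\,\mathbb E\|\nabla f\|_F^2$ on $\mathrm{St}(k,d)$, for $k<d$ and $d\ge3$ [16, Chapter 5]. Finally, an $a\times b$ Gaussian matrix $G$ with $\nu=b-a+1\ge1$ satisfies
$$\mathbb P\big(\|G^+\|_{\rm op}\ge e\sqrt b\,u/\nu\big)\le u^{-\nu},\qquad u\ge1.\tag{2}$$
This is [14, Proposition A.3] for $a\ge2$, and a direct $\chi^2$ estimate for $a=1$.

### 2.2 Fluctuations of Projected Differential Entropy

Let $U\in\mathbb R^q$ and $V\in\mathbb R^k$ have finite second moments, and let $W$ be a side variable. Assume $\mathrm J(V|U,W)\preceq\lambda I_k$, and set
$$F(M):=\mathsf h(MU+V\,|\,W),\qquad M\in\mathbb R^{k\times q}.$$
Lemma 1 of [1] states that $\mathsf h(\mu)-\mathsf h(\nu)\le\sqrt{\operatorname{tr}\mathrm J(\nu)}\,\mathsf W_2(\mu,\nu)$ for densities with finite second moments. Applying it conditionally on $W$ and using Cauchy–Schwarz gives
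$$|F(M)-F(M')|\le\sqrt{k\lambda\|\Sigma_U\|_{\rm op}}\;\|M-M'\|_F.\tag{3}$$

**Definition 1.** Let $U'$ be a conditionally independent copy of $U$ given $(MU+V,W)$, and put $\omega_M:=U-U'$. For $\ell\ge1$, we call $(U,V,W)$ a *$(\lambda,\ell)$-model* if there is $r_0\in\mathbb R$ with
$$\sup_M\ \mathbb E\big|\log(\|\omega_M\|^2+\lambda^{-1})-r_0\big|\le\ell.$$

Thus $\ell$ counts the length scales on which the observation leaves $U$ ambiguous. The following comparison is our main tool.

**Lemma 1 (Entropy comparison).** *Fix a $(\lambda,\ell)$-model and a matrix $M$. Let $\log\chi$ be uniform on $[-1,0]$, and let $N_1,\dots,N_p$ be $k\times q$ Gaussian matrices, all independent. Let $T_j\succ0$ be fixed $k\times k$ matrices with $\sum_j\operatorname{tr}T_j^2\le1$, and let $Z_j$ be bounded $k\times q$ matrix-valued functions of $\chi$. Set*
$$M'=M-\sum_{j=1}^p\big(Z_j+\sqrt\chi\,T_jN_j\big).$$
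*Given $(\chi,N_1,\dots,N_p)$, draw $\omega$ from the law of $\omega_{M'}$. Put $\hat\omega=\omega/\|\omega\|$, with $\hat\omega=0$ if $\omega=0$. Then*
$$F(M)\le\mathbb E F(M')+\mathbb E\,\Gamma+\log\ell+4,$$
*where*
$$\Gamma:=\frac12\sum_{j=1}^p\Big(\big\|\chi^{-1/2}T_j^{-1}Z_j\hat\omega+N_j\hat\omega\big\|^2-\|N_j\hat\omega\|^2\Big).$$

**Remark 1 (Comparison to [6, 7]).** Averaging collisions between pairs of points over the projection is the idea behind Kaufman's proof of Marstrand's theorem [6]. An entropy version appears in [7]. What matters in Lemma 1 is that $\log\ell$ is paid only once, regardless of $k$ and $p$.

We combine the lemma with a sequential transport coupling in the manner of Marton [9] and Talagrand [8] to obtain a variance bound.

**Proposition 1 (Variance of projected entropy).** *In a $(\lambda,\ell)$-model for which $F$ is $K$-Lipschitz, a Gaussian matrix $G$ satisfies*
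$$\operatorname{Var}F(G)\le C\big(\log(2+k\wedge K^2)+\log^2\ell\big).$$

The last tool reduces the number of random columns to $k$.

**Lemma 2 (Reduction to $k$ columns).** *Let $F:\mathbb R^{k\times q}\to\mathbb R$ be any Lipschitz function, and let $G$ and $\tilde G$ be $k\times q$ and $k\times k$ Gaussian matrices. Then*
$$\operatorname{Var}F(G)\le\sup\big\{\operatorname{Var}F(M+\tilde GL^\top):\ M\in\mathbb R^{k\times q},\ L\in\mathbb R^{q\times k},\ \|L\|_{\rm op}\le1\big\}.$$

Its proof adapts the mean-preserving form of Eldan's stochastic localization [10, 11]. All three statements are proven in Appendix A.1.

## 3 Estimation of $k$-SMI

Given $n$ samples of $(X,Y)$ and $m$ independent uniform pairs $(A_j,B_j)$, the estimator of [1] is
$$\widehat{\mathsf{SI}}_k^{m,n}=\frac1m\sum_{j=1}^m\hat{\mathsf I}\big((A_j^\top X)^n,(B_j^\top Y)^n\big).$$
We keep the assumption made there on the $k$-dimensional estimator $\hat{\mathsf I}$.

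**Assumption 1.** For each fixed $(A,B)$, the expected absolute error of $\hat{\mathsf I}$ as an estimate of $i_{XY}(A,B)$ is at most $\delta_k(n)$.

The triangle inequality and Cauchy–Schwarz then give
$$\mathbb E\big|\mathsf{SI}_k(X;Y)-\widehat{\mathsf{SI}}_k^{m,n}\big|\le\sqrt{\operatorname{Var}(i_{XY})/m}+\delta_k(n).\tag{4}$$

### 3.1 Error Bounds with Logarithmic Dependence on Conditioning

Define $\kappa_x:=\|\mathrm J(X|Y)\|_{\rm op}\|\Sigma_X\|_{\rm op}$ and $t_x:=k\kappa_x/d_x$. Define $\kappa_y$ and $t_y$ symmetrically.

**Theorem 1 ($k$-SMI estimation error).** *Let $(X,Y)$ have finite second moments and finite Fisher information, and let $1\le k\le d_x\wedge d_y$. Then*
$$\operatorname{Var}(i_{XY})\le C\big(\Psi(k,t_x)+\Psi(k,t_y)\big).$$
*Consequently, under Assumption 1,*
$$\mathbb E\big|\mathsf{SI}_k(X;Y)-\widehat{\mathsf{SI}}_k^{m,n}\big|\le C\sqrt{\frac{\Psi(k,t_x)+\Psi(k,t_y)}{m}}+\delta_k(n).$$

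The proof (Appendix A.2) freezes half of the coordinates of the projection and treats their contribution as the noise $V$. Lemma 2 reduces the other half to $k$ coordinates. The resulting model has $\ell$ of order $\log(e+t_x)$, and Proposition 1 applies.

**Remark 2 (Comparison to [1]).** We have $\kappa_x\vee\kappa_y\le\kappa$ and $\Psi(k,t)\le2t$, so Theorem 1 contains (1) up to the constant. Unlike $\kappa$, the quantities $\kappa_x$ and $\kappa_y$ are invariant under separate rescalings of $X$ and $Y$. In the example of the introduction, with $k$ and $d$ fixed, the number of slices that guarantees a given MC accuracy falls from order $\varepsilon^{-2}$ to order $(\log\log(1/\varepsilon))^2$.

### 3.2 Error Bounds without Fisher Information

For $k<d_x$, define the normalized entropy deficit
$$\Delta_x:=\frac1{d_x-k}\Big(\frac{d_x}2\log\big(2\pi e\|\Sigma_X\|_{\rm op}\big)-\mathsf h(X|Y)\Big)\ge0,$$
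and define $\Delta_y$ symmetrically.

**Theorem 2 (Dimension-free bound).** *Let $(X,Y)$ have finite second moments and $\mathsf h(X,Y)>-\infty$, and let $k<d_x\wedge d_y$. Then*
$$\operatorname{Var}(i_{XY})\le C\big(\log(2k)+\log^2(2+\Delta_x)+\log^2(2+\Delta_y)\big).$$

Theorem 2 is proven in Appendix A.3. Together with (4), it covers every bounded density with finite second moments. This includes the uniform and truncated Gaussian laws considered for neural estimation in [1], whose densities jump at the boundary of the support.

### 3.3 Optimality

Let $\mathcal V(k,d,\kappa)$ be the supremum of $\operatorname{Var}(i_{XY})$ over all laws on $\mathbb R^d\times\mathbb R^d$ whose condition number in (1) is at most $\kappa$.

**Theorem 3 (Worst-case MC variance).** *There is an absolute constant $t_0$ with the following property. Let $d\ge2k$ and $t=k\kappa/d$. If $t\ge t_0$, or if $k=1$ and $\kappa\ge8$, then*
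$$c\,\Psi(k,t)\le\mathcal V(k,d,\kappa)\le C\,\Psi(k,t).$$

The MC average has mean squared error exactly $\operatorname{Var}(i_{XY})/m$. Theorem 3 therefore determines its worst-case order for every $m$. The examples are given in Appendix A.4, and the one for the $\log\log$ term uses Keich's form of the Perron tree [12].

## 4 Summary and Concluding Remarks

The variance of a single slice is at most of order $\Psi(k,t)$, and finite entropy suffices for a dimension-free bound. For SMI with equal dimensions, the worst-case order is now known for all $d\ge2$ and $\kappa\ge8$.

The upper bound holds for all parameters, but the lower bounds leave some cases open. We do not claim optimality when $k\ge2$ and $t<t_0$, where our bound has the same order as (1). Nor do we claim it when $k>d/2$ or $d_x\ne d_y$.

## A Proofs of Results in the Main Text

### A.1 Proofs for Section 2.2

#### Proof of Lemma 1

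All laws and densities below are conditional on $W$, which we suppress. Let $\mu$ be the law of $U$, let $f(\cdot|u)$ be the density of $V$ given $U=u$, and let $p_M$ be the density of $MU+V$.

Draw $(U,V,W)$ independently of $(\chi,N_1,\dots,N_p)$, and put $Y=MU+V$ and $Y'=M'U+V$. Draw $U'$ from the posterior
$$\frac{f(Y'-M'u'\,|\,u')}{p_{M'}(Y')}\,\mu(du').$$
Set $V'=Y'-M'U'$ and $\omega=U-U'$. Conditionally on $(\chi,N_1,\dots,N_p)$, the triple $(U',V',W)$ has the law of $(U,V,W)$. Moreover,
$$V'=Y-MU'-(M-M')\omega.$$

Let $S=\sum_jT_j^2$ and $\zeta=\sqrt{\chi/\lambda}\,S^{1/2}N_0$, where $N_0\sim\mathcal N(0,I_k)$ is independent of everything else. Let $\tilde f(\cdot|u)$ be the density of $V-\zeta$ given $U=u$, so that $\chi$ is averaged out in $\tilde f$. Put
$$r=\log\big(\chi(\|\omega\|^2+\lambda^{-1})\big),\qquad\pi(r)=\frac1{2\ell}e^{-|r-r_0|/\ell},$$
and define
$$\Lambda:=\frac{p_{M'}(Y')}{p_M(Y)}\cdot\frac{\tilde f(V'-\zeta|U')}{f(V'|U')}\cdot\pi(r)\,e^{-\Gamma}.$$

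We claim that $\mathbb E\Lambda\le1$. The factor $p_{M'}(Y')/f(V'|U')$ cancels the posterior density. Hence, given $W$, the mean of $\Lambda$ is at most
$$\iiint\frac{f(y-Mu|u)}{p_M(y)}\;\mathbb E\Big[\pi(r)e^{-\Gamma}\tilde f\big(y-Mu'-(M-M')\omega-\zeta\,\big|\,u'\big)\Big]\,\mu(du)\,\mu(du')\,dy.\tag{5}$$
In (5), $\omega=u-u'$ is fixed, and the inner expectation is over $\chi,N_0,\dots,N_p$.

Fix $\chi$. The factor $e^{-\Gamma}$ is the Gaussian likelihood ratio under which the vectors $(Z_j+\sqrt\chi T_jN_j)\omega$ become independent with laws $\mathcal N(0,\chi\|\omega\|^2T_j^2)$. After this change of measure,
$$(M-M')\omega+\zeta\sim\mathcal N(0,e^rS).$$
Next, $r$ is a translate of $\log\chi$, so it is uniform on an interval of length one. The inner expectation in (5) is therefore at most $g(y-Mu'|u')$, where
$$g(\cdot|u'):=\int_{\mathbb R}\pi(r)\,\big[\tilde f(\cdot|u')*\mathcal N(0,e^rS)\big]\,dr.$$
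This is a probability density that does not depend on $u$. Integrating (5) first in $u$, then in $y$, and then in $u'$ proves the claim.

Jensen's inequality now gives $\mathbb E\log\Lambda\le0$, that is,
$$F(M)-\mathbb EF(M')\le\mathbb E\Gamma-\mathbb E\log\pi(r)+\big[\mathsf h(V-\zeta|U,W)-\mathsf h(V|U,W)\big].$$
By Definition 1, $-\mathbb E\log\pi(r)\le\log(2\ell)+2$.

It remains to bound the bracket by $1/2$. Given $(U,W)$, let $f_s$ be the density of $V+\sqrt s\,S^{1/2}N_0$, and let $\bar f_s=\mathbb E_\chi f_{s\chi}$. Write $\mathcal J(f)=\int\nabla f^\top S\,\nabla f/f$. The heat equation, integration by parts, and Cauchy–Schwarz give
$$\frac d{ds}\mathsf h(\bar f_s)=\frac12\mathbb E_\chi\Big[\chi\int\langle\nabla\log\bar f_s,S\nabla f_{s\chi}\rangle\Big]\le\frac12\sqrt{\mathcal J(\bar f_s)\,\mathbb E_\chi\mathcal J(f_{s\chi})}\le\frac12\mathcal J(f_0).$$
The last step holds because $\mathcal J$ is convex and each density involved is a mixture of translates of $f_0$. Integrate over $s\in[0,1/\lambda]$ and average over $(U,W)$. The bracket is then at most $\operatorname{tr}\big(S\,\mathrm J(V|U,W)\big)/(2\lambda)\le1/2$. ∎

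#### Proof of Proposition 1

We begin with an identity used twice. Let $\sigma\succ0$ satisfy $\sigma^2\preceq\frac34I$, and put $R=(I-\sigma^2)^{1/2}\succeq\frac12I$. For independent Gaussian matrices $G$ and $N$, the rotated matrices
$$G'=RG-\sigma N,\qquad N'=\sigma G+RN$$
are again independent and Gaussian. We have $N=RN'-\sigma G'$ and $G-G'=\sigma N'-(I-R)G'$. Also $\sigma^{-1}(I-R)=(I+R)^{-1}\sigma$.

For any matrix $D$, take $\sqrt\chi\,T=\sigma$ and $Z=D+(I-R)G$. The corresponding summand of $\Gamma$ in Lemma 1 equals
$$\gamma=\tfrac12\big\|\sigma^{-1}D\hat\omega-(I+R)^{-1}b+\xi\big\|^2-\tfrac12\|R\xi-b\|^2,\qquad b:=\sigma G'\hat\omega,\quad\xi:=N'\hat\omega.\tag{6}$$

Let $(\mathcal B_u)_{u\le1}$ be a standard Brownian motion in $\mathbb R^{k\times q}$, and consider the continuous martingale $F_u=\mathbb E[F(\mathcal B_1)|\mathcal B_u]$. Let $p$ be the least integer with $2^p\ge2e(1+k\wedge K^2)$, and put $u_*=1-2^{-p}$.

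**Step 1: fine scales.** We show that
$$\mathbb E|F_1-F_0|\le\mathbb E|F_{u_*}-F_0|+2\log\ell+C.\tag{7}$$
If $K^2\le k$, the Gaussian Poincaré inequality gives $\mathbb E|F_1-F_{u_*}|\le K2^{-p/2}\le1$, and (7) follows.

Otherwise, take $\sigma^2=\frac{\chi}{2k}I$ and $R=\rho I$, and set $\bar F(G)=\mathbb E[F(G')|G]$. Apply Lemma 1 conditionally on $G$, with one summand, $M=G$, and $D=0$. This gives
$$F(G)-\bar F(G)\le\mathbb E[\gamma|G]+\log\ell+4.$$
Since $\rho\in[2^{-1/2},1]$, expanding (6) gives
$$2\gamma=\frac{\chi}{2k}\|\xi\|^2+2\Big(\rho-\frac1{1+\rho}\Big)\langle\xi,b\rangle-\Big(1-\frac1{(1+\rho)^2}\Big)\|b\|^2\le\frac{\|\xi\|^2}{2k}+|\langle\xi,b\rangle|-\frac{\|b\|^2}2.$$
The last two terms sum to at most $\frac12\langle\xi,b/\|b\|\rangle^2$.

The law of $\omega$ depends on the matrices only through $G'$. Hence $N'$ is independent of $(\chi,G',\omega)$, and $\mathbb E\gamma_+\le1/2$. Because $F(G)-\bar F(G)$ has mean zero,
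$$\mathbb E|F(G)-\bar F(G)|=2\,\mathbb E\big(F(G)-\bar F(G)\big)_+\le2\log\ell+9.$$
For fixed $\chi$, the variable $\mathbb E[F(G')|G,\chi]$ has the law of $F_{\rho^2}$, and $\rho^2\le u_*$. Therefore $\mathbb E|\bar F(G)-F_0|\le\mathbb E|F_{u_*}-F_0|$, which proves (7).

**Step 2: coarse scales.** Put $s_j=2^{-j}$ for $j\le p$ and $s_{p+1}=2^{-p}$. These numbers sum to one. Define
$$g(H_1,\dots,H_p)=\mathbb E\,F\Big(\sum_{j\le p}\sqrt{s_j}H_j+\sqrt{s_{p+1}}\,G\Big).$$
Under the law $P$ of $p$ independent Gaussian matrices, $g$ is distributed as $F_{u_*}$. Let $\phi=\operatorname{sign}(g-F_0)$, and define $Q$ by $dQ/dP=1+\frac12(\phi-\mathbb E_P\phi)\in[0,2]$. Then
$$\mathbb E_Qg-F_0=\tfrac12\mathbb E|F_{u_*}-F_0|,\qquad\mathsf D_{\rm KL}(Q\|P)\le\log2.$$

Talagrand's inequality [8] states that $\mathsf W_2^2(\nu,\mathcal N(0,I))\le2\,\mathsf D_{\rm KL}(\nu\|\mathcal N(0,I))$. Apply it to the successive conditional laws of $Q$ and use the chain rule. This produces pairs $(H_j,G_j)_{j\le p}$ such that $(H_j)_{j\le p}\sim Q$, each $G_j$ is a Gaussian matrix independent of the earlier pairs, and
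$$\sum_j\mathbb E\|H_j-G_j\|_F^2\le2\log2.$$
Let $H_{p+1}=G_{p+1}$ be a further independent Gaussian matrix.

We carry each displacement over to the next step. Put $D_1=0$ and $D_j=\sqrt{s_{j-1}/s_j}\,(H_{j-1}-G_{j-1})$ for $2\le j\le p+1$. Then
$$M:=\sum_j\sqrt{s_j}H_j=\sum_j\sqrt{s_j}(G_j+D_j),\qquad\mathbb EF(M)=\mathbb E_Qg,\qquad\sum_j\mathbb E\|D_j\|_F^2\le4\log2.$$
With $\eta=(p+1)^{-1/2}$, define
$$T_j^2=\frac{D_jD_j^\top}{2(\eta+\|D_j\|_F^2)}+\frac\eta{4k}I,\qquad\sigma_j=\sqrt\chi\,T_j.$$
Note that $\operatorname{tr}T_j^2\le3/4$. Using independent Gaussian matrices $N_j$, form $R_j,G_j',N_j'$ as above, and put $M'=\sum_j\sqrt{s_j}G_j'$.

Let $\mathcal F_j$ be generated by $\chi$ and $(H_i,G_i,N_i)_{i\le j}$. The matrices $D_j$ and $\sigma_j$ are $\mathcal F_{j-1}$-measurable. Hence $(G_j',N_j')$ is a pair of independent Gaussian matrices, independent of $\mathcal F_{j-1}$. Two consequences follow:

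- $M'$ is a Gaussian matrix, so $\mathbb EF(M')=F_0$.
- $N_j'$ is independent of $\mathcal F_{j-1}$ and $G_j',\dots,G_{p+1}'$ jointly. These determine $M'$, so the independence persists after adjoining $\omega$.

Apply Lemma 1 conditionally on all the pairs $(H_j,G_j)$, with the matrices $\sqrt{s_j}\,T_j$ and $Z_j=\sqrt{s_j}\big(D_j+(I-R_j)G_j\big)$. The factors $\sqrt{s_j}$ cancel in $\Gamma$, so its $j$th summand $\gamma_j$ has the form (6). Average over $N_j'$ and use $\|(I+R_j)^{-1}\|_{\rm op}^2\le\frac12$:
$$\begin{aligned}
\mathbb E\gamma_j&\le\mathbb E\Big[\tfrac12\big\|\sigma_j^{-1}D_j\hat\omega-(I+R_j)^{-1}b_j\big\|^2-\tfrac12\|b_j\|^2+\tfrac12\operatorname{tr}\sigma_j^2\Big]\\
&\le\mathbb E\Big[\|\sigma_j^{-1}D_j\|_{\rm op}^2+\tfrac12\operatorname{tr}\sigma_j^2\Big]\\
&\le\mathbb E\Big[2e\big(\eta+\|D_j\|_F^2\big)+\frac{\|D_j\|_F^2}{4\eta}+\frac\eta8\Big].
\end{aligned}$$
Summing over $j$ gives $\mathbb E\Gamma\le C\sqrt{p+1}$. Thus $\mathbb E_Qg-F_0\le C\sqrt{p+1}+\log\ell$. Together with (7), this yields
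$$\mathbb E|F(G)-\mathbb EF(G)|\le L_0:=C\Big(\sqrt{\log(2+k\wedge K^2)}+\log\ell\Big).\tag{8}$$

**Step 3: second moments.** For any $M_0$ and $s\in(0,1]$, the function $M\mapsto F(M_0+\sqrt sM)$ is $K$-Lipschitz. It comes from the triple $(\sqrt sU,V+M_0U,W)$, which is a $(\lambda/s,\ell)$-model. So (8) applies to it as well.

By the strong Markov property, $\mathbb E\big[|F_1-F_\tau|\,\big|\,\mathcal B_{\le\tau}\big]\le L_0$ for every stopping time $\tau\le1$. For a continuous martingale with this property, the John–Nirenberg inequality [15, Chapter 2] gives $\mathbb E|F_1-F_0|^2\le CL_0^2$. ∎

#### Proof of Lemma 2

Gaussian mollification approximates $F$ uniformly, and hence approximates all the standard deviations in the statement uniformly. We may therefore assume that $F$ has bounded Hessian.

For $0\preceq\Theta\preceq I_q$, let $v(M,\Theta)=\operatorname{Var}F(M+G\Theta^{1/2})$. The supremum $v^*$ in the statement is the supremum of $v(M,\Theta)$ over all $M$ and all such $\Theta$ of rank at most $k$. Fix $h>0$. We show that
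$$v(M,\Theta)\le v^*+C_F\,h\operatorname{tr}\Theta,$$
with $C_F$ depending only on $F$, by induction on $\operatorname{rank}\Theta+\lceil\operatorname{tr}\Theta/h\rceil$.

If $\operatorname{rank}\Theta\le k$, there is nothing to prove. Otherwise, the $k\times q$ matrix $\mathbb E\nabla F(M+G\Theta^{1/2})$ annihilates some unit vector $z$ in the range of $\Theta$. Let $a\in(0,h]$ be the largest number for which $\Theta'=\Theta-azz^\top\succeq0$. Either $a=h$ or the rank drops, so the induction parameter decreases.

Let $\xi\sim\mathcal N(0,I_k)$, and set $\varphi(\xi)=\mathbb E_GF(M+\sqrt a\,\xi z^\top+G\Theta'^{1/2})$. The law of total variance gives
$$v(M,\Theta)=\mathbb E\,v(M+\sqrt a\,\xi z^\top,\Theta')+\operatorname{Var}\varphi(\xi).$$
By the choice of $z$, we have $\mathbb E\nabla\varphi=0$. Two applications of the Poincaré inequality then give $\operatorname{Var}\varphi\le\mathbb E\|\nabla^2\varphi\|_F^2\le C_Fa^2\le C_Fha$. This completes the induction. Take $M=0$ and $\Theta=I$, and let $h\to0$. ∎

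### A.2 Proof of Theorem 1

We first bound the variance of a single entropy term.

**Lemma 3.** *Let $X\in\mathbb R^d$ satisfy $\mathrm J(X|W)\preceq I$ and $\Sigma_X\preceq\kappa I$, and let $d\ge4k-2$. Then a $k\times d$ Gaussian matrix $G$ satisfies*
$$\operatorname{Var}\mathsf h(GX|W)\le C\,\Psi(k,t),\qquad t=k\kappa/d.$$

*Proof.* Consider any triple $(U,V,W)$ as in Section 2.2, and put $\tau=k\lambda\|\Sigma_U\|_{\rm op}$. We claim that
$$\operatorname{Var}F(G)\le C\,\Psi(k,\tau).\tag{9}$$
For $\tau\le1$, this follows from (3) and the Poincaré inequality.

For $\tau>1$, Lemma 2 reduces the claim to the triples $(L^\top U,V+MU,W)$. Each has conditional Fisher information at most $\lambda I$. Since $L^\top U$ is $k$-dimensional, each also satisfies $\mathbb E\|\omega\|^2\le2k\|\Sigma_U\|_{\rm op}$ at every matrix. Jensen's inequality gives
$$\mathbb E\big|\log(\|\omega\|^2+\lambda^{-1})-\log\lambda^{-1}\big|\le\log(1+2\tau).$$
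So Proposition 1 applies with $\ell=\log(e+2\tau)$ and $K^2=\tau$, which proves (9).

Now split $X=(X_1,X_2)$ and $G=[G_1\ G_2]$ into two parts, each of size at least $\lfloor d/2\rfloor\ge2k-1$. By Efron–Stein and symmetry, it suffices to bound the expected variance in $G_1$ given $G_2$.

Take $U=X_1$ and $V=G_2X_2$. Then $\mathrm J(V|U,W)\preceq\|G_2^+\|_{\rm op}^2I$. By (9), the conditional variance is at most $C\Psi(k,\theta t)$, where $\theta=1\vee d\|G_2^+\|_{\rm op}^2$. By (2), we always have $\mathbb E\log\theta\le C$, and we have $\mathbb E\theta\le C$ when $d\ge8$.

If $t\ge1/8$, use $\Psi(k,\theta t)\le2\Psi(k,t)+C\log\theta$ and $\Psi(k,t)\ge c$. If $t<1/8$, then $d>8$ because $\kappa\ge1$, and we use $\Psi(k,\theta t)\le2\theta t\le C\theta\,\Psi(k,t)$. ∎

*Proof of Theorem 1.* By Efron–Stein and symmetry, it suffices to fix $B$, put $W=B^\top Y$, and prove
$$\operatorname{Var}_A\mathsf I(A^\top X;W)\le C\,\Psi(k,t_x).$$
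Write $d=d_x$. Rescale $X$ so that $\|\mathrm J(X|Y)\|_{\rm op}=1$ and $\|\Sigma_X\|_{\rm op}=\kappa_x$. The mutual information is a function $\iota(E)$ of the column space $E$ of $A$. It is constant if $k=d$.

If $d\ge4k-2$, then $\iota(E)$ has the law of $\mathsf h(GX)-\mathsf h(GX|W)$, and Lemma 3 applies to both terms.

In the remaining case, $p:=d-k\ge1$ and $\kappa_x\le4t_x$. Let $E'$ be an independent copy of $E$, and put $E_0=E\cap E'$, which has dimension $k-k\wedge p$. By symmetry, $\iota(E)$ and $\iota(E')$ have the same conditional mean given $E_0$. Therefore
$$\operatorname{Var}\iota(E)=\tfrac12\mathbb E\big(\iota(E)-\iota(E')\big)^2\le2\,\mathbb E\operatorname{Var}\big(\iota(E)\,|\,E_0\big).$$
By rotation invariance, given $E_0$, the space $E$ is distributed as the span of $E_0$ and $k\wedge p$ independent Gaussian vectors. Divide these vectors into at most three groups of size at most $\lceil p/3\rceil$, and apply Efron–Stein to the groups.

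Fix all groups but one, and let $k'$ be the size of that one. Let $E_1$ be the span of $E_0$ and the fixed vectors. Let $X_1$ and $X_2$ be the components of $X$ in $E_1$ and $E_1^\perp$. Then
$$\iota(E)=\mathsf I(X_1;W)+\mathsf h(GX_2|X_1)-\mathsf h(GX_2|X_1,W),$$
where $G$ is a $k'\times(p+k')$ Gaussian matrix. Since $p+k'\ge4k'-2$, Lemma 3 bounds the variance by $C\Psi(k,\kappa_x)\le C\Psi(k,t_x)$. The estimation bound follows from (4). ∎

### A.3 Proof of Theorem 2

As in Appendix A.2, it suffices to bound $\operatorname{Var}\mathsf h(GX|W)$, where $W$ is either constant or equal to $B^\top Y$. Write $d=d_x$, $\Delta=\Delta_x$, and $p=d-k$. Rescale so that $\|\Sigma_X\|_{\rm op}=1$.

For $\varepsilon\le1$, take $U=X$, $V=\varepsilon Z$ with $Z\sim\mathcal N(0,I_k)$ independent, and $\lambda=\varepsilon^{-2}$. We find a value of $\ell$ that does not depend on $\varepsilon$.

Fix $M$, and let $\Pi$ be the orthogonal projection onto a $p$-dimensional subspace of $\ker M$. Conditioning reduces entropy, and Gaussians maximize entropy for a given covariance. Hence
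$$\mathsf h(\Pi\omega_M)\ge\mathsf h(\Pi X|MX+\varepsilon Z,W)\ge\mathsf h(\Pi X|\Pi^\perp X,Y)\ge\frac p2\log(2\pi e)-p\Delta.$$
Also $\mathbb E\|\Pi\omega_M\|^2\le2p$. So the relative entropy of $\Pi\omega_M$ with respect to $\mathcal N(0,I_p)$ is at most $p(\Delta+\frac12)$.

A $\chi^2$ variable with $p$ degrees of freedom satisfies $\mathbb E(p/\chi_p^2)^{p/4}=(p/2)^{p/4}\Gamma(p/4)/\Gamma(p/2)\le C^p$. The Donsker–Varadhan inequality, applied to $\frac p4\log_+(p/\|\cdot\|^2)$, therefore gives
$$\mathbb E\log_+\frac p{\|\Pi\omega_M\|^2}\le C(1+\Delta).$$
In the other direction, $\mathbb E\|\omega_M\|^2\le2d$ and $d/p\le k+1$, so
$$\mathbb E\log_+\frac{\|\omega_M\|^2+\varepsilon^2}p\le C\log(2k).$$
We may thus take $r_0=\log p$ and $\ell=C(\Delta+\log(2k))$. Proposition 1 yields
$$\operatorname{Var}\mathsf h(GX+\varepsilon Z|W)\le C\big(\log(2k)+\log^2(2+\Delta)\big).$$

For $G$ of full rank, $\mathsf h(GX+\varepsilon Z|W)\to\mathsf h(GX|W)$ as $\varepsilon\to0$. Indeed, adding independent noise cannot lower entropy, and entropy is upper semicontinuous under weak convergence with convergent second moments. Writing the variance as half the mean squared difference of two independent copies and applying Fatou's lemma completes the proof. ∎

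### A.4 Proof of Theorem 3

The upper bound follows from Theorem 1. In each example below, $(X,Y)$ is distributed as a signal plus independent standard Gaussian noise. Hence $\mathrm J(X,Y)\preceq I$, and we only need both covariances to be at most $\kappa I$. Throughout, $Z$ and $Z'$ are independent standard Gaussian vectors in $\mathbb R^d$.

**Lemma 4 (Perron tree).** *If $d\ge2k$ and $t\ge C\vee4k^6$, then $\mathcal V\ge c(\log\log t)^2$.*

*Proof.* Let $\ell=\lfloor\frac12\log_4t\rfloor$, and let $\epsilon$ be uniform on $\{0,1\}^\ell$. Put
$$Q=\sum_{j=1}^\ell\epsilon_j2^{-j},\qquad P=-\sum_{j=1}^\ell\frac j\ell\,\epsilon_j2^{-j},\qquad K=2^\ell\sqrt d.$$
With $X_0\sim\mathcal N(0,I_{k-1})$, set
$$X=K(kX_0,P,Q,0,\dots,0)+Z,\qquad Y=K(Q,0,\dots,0)+Z'.$$
Both covariances have norm at most $2k^24^\ell d\le\kappa$.

We need the following observation. Suppose that the $2^\ell$ values of a function $S(\epsilon)$ are $2^{-\ell}$-separated, and that $\sigma\le C2^{-\ell}$. Then, for $N\sim\mathcal N(0,1)$,
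$$\mathsf H(\epsilon\,|\,S+\sigma N)\le C.\tag{10}$$
To see this, note that nearest-value decoding errs by at most $2^{\ell+1}\sigma|N|$ positions in the ordered list of values. An integer-valued variable with bounded first moment has bounded entropy.

Represent $A^\top$ by a $k\times d$ Gaussian matrix $G=[G_0\ g_1\ g_2\ \cdots]$, where $G_0$ has $k-1$ columns. Let $u=u(G_0)$ be a unit vector orthogonal to those columns. Then $\alpha=u^\top g_1$ and $\beta=u^\top g_2$ are independent standard Gaussians, and $\|G^\top u\|^2\sim\chi^2_{d-k+1}$. Put $\theta=\beta/\alpha$.

Each of the events $\{\alpha\in[1,2],\ \theta\in[2,3]\}$ and $\{\alpha\in[1,2],\ \theta\in[0,\frac12]\}$ has a fixed positive probability. For suitable absolute constants, each retains half of that probability when we also require
$$\|G_0^+\|_{\rm op}^2\le Ck,\quad\|g_1\|^2+\|g_2\|^2\le Ck,\quad\|G\|_F^2\le Ckd,\quad cd\le\|G^\top u\|^2\le Cd,\quad\|B^\top e_1\|^2\ge c/d.$$
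We work on these two events.

By (10), $\mathsf H(\epsilon|B^\top Y)\le C$. Since $X$ and $Y$ are conditionally independent given $\epsilon$, it follows that $|i_{XY}-\mathsf I(\epsilon;GX)|\le C$.

Let $\Pi$ be the projection onto $u^\perp$. In $\Pi GX$, the vector $X_0$ acts as Gaussian noise. The Gaussian channel bound gives
$$\mathsf I(\epsilon;\Pi GX\,|\,u^\top GX)\le\mathsf I(\epsilon,Z;\Pi GX)\le\frac{\mathbb E\big\|G_0^+\big(K(Pg_1+Qg_2)+GZ\big)\big\|^2}{2k^2K^2}\le C.$$
For $k=1$ this term is absent. Dividing $u^\top GX$ by $K\alpha$, we obtain
$$i_{XY}=\mathsf I(\epsilon;P+\theta Q+\sigma N)+O(1),\qquad\sigma=\frac{\|G^\top u\|}{K\alpha}\asymp2^{-\ell}.$$
Here $P+\theta Q=\sum_jc_j\epsilon_j$ with $c_j=(\theta-j/\ell)2^{-j}$.

If $\theta\in[2,3]$, then $c_j\ge2c_{j+1}$ and $c_\ell\ge2^{-\ell}$. The sums are therefore $2^{-\ell}$-separated, and (10) gives $i_{XY}\ge\ell\log2-C$.

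If $\theta\in[0,\frac12]$, put $j=\lfloor\theta\ell\rfloor\le\ell/2$. Then $\sum_{i>j}|c_i|\le2^{1-j}/\ell$. Conditioning on the first $j$ bits gives
$$i_{XY}\le j\log2+\tfrac12\log\big(1+C4^{\ell-j}\ell^{-2}\big)+C\le\ell\log2-\log\ell+C.$$

So $i_{XY}$ differs by at least $\log\ell-C\ge\log\log t-C$ between two events of probability at least $c$. ∎

**Lemma 5 (Log-determinant).** *If $d\ge2k$ and $k\wedge t\ge C$, then $\mathcal V\ge c\log(k\wedge t)$.*

*Proof.* Put $\tau=\sqrt t$, $\nu=13\vee\lceil k\tau^{-1/3}\rceil$, and $r=k-\nu+1$. With $X_0\sim\mathcal N(0,I_r)$, set
$$X=\sqrt{\tau d/k}\,(X_0,0)+Z,\qquad Y=\sqrt{\kappa/2}\,(X_0,0)+Z'.$$
Both covariances are at most $\kappa I$.

Let $A_0$ be the top $r\times k$ block of $A$, with singular values $s_1\ge\dots\ge s_r$. Writing $\varepsilon=k/(\tau d)$, we have
$$2\mathsf h(A^\top X)=\text{const}+\log\det(A_0A_0^\top)+\mathcal E(A),\qquad\mathcal E(A)=\sum_j\log(1+\varepsilon/s_j^2).$$

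The determinant is distributed as a product of independent $\mathrm{Beta}\big(\frac{k-j+1}2,\frac{d-k}2\big)$ variables, $1\le j\le r$ [17, Section 3.3]. The trigamma function satisfies $1/x\le\psi'(x)\le2/x$ for $x\ge1$. Hence
$$\operatorname{Var}\log\det(A_0A_0^\top)=\sum_{j=1}^r\Big[\psi'\Big(\frac{k-j+1}2\Big)-\psi'\Big(\frac{d-j+1}2\Big)\Big]\ge2\log\frac k\nu-4\ge\frac13\log(k\wedge t)-C.$$
It remains to show that the other terms have bounded variance.

Write $A=G(G^\top G)^{-1/2}$ with $G$ a $d\times k$ Gaussian matrix, and let $G_0$ be its top $r$ rows. Then $s_r^{-1}\le\|G_0^+\|_{\rm op}\|G\|_{\rm op}$. By (2) and Cauchy–Schwarz,
$$\mathbb Es_r^{-6}\le C(dk/\nu^2)^3.\tag{11}$$
Since $\|\nabla\mathcal E\|_F^2\le4k\varepsilon^2s_r^{-6}$, the Stiefel Poincaré inequality, applied to truncations of $\mathcal E$, gives
$$\operatorname{Var}\mathcal E\le C\tau^{-2}(k/\nu)^6\le C.$$

Let $B_0$ be the corresponding block of $B$. By (11), with probability at least $1/2$ we have $B_0B_0^\top\succeq c\nu^2/(dk)\cdot I$. For such $B$, the conditional covariance $\Sigma'$ of $X$ given $B^\top Y$ satisfies
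$$I\preceq\Sigma',\qquad\|\Sigma'\|_{\rm op}\le1+C\,\frac{\tau d}k\cdot\frac{dk}{\kappa\nu^2}\le\frac{Cd}k.$$
The gradient in $A$ of $\mathsf h(A^\top X|B^\top Y)=\frac12\log\det(2\pi eA^\top\Sigma'A)$ then has squared norm at most $k\|\Sigma'\|_{\rm op}\le Cd$. Its variance in $A$ is therefore at most $C$.

By the triangle inequality for standard deviations, $\operatorname{Var}_A(i_{XY})\ge c\log(k\wedge t)$ for these $B$. The lemma follows from $\operatorname{Var}(i_{XY})\ge\mathbb E\operatorname{Var}_A(i_{XY})$. ∎

**Lemma 6 (Scale mixture).** *If $k=1$, $d\ge2$, and $\kappa\ge8$, then $\mathcal V\ge c(1\wedge t)$.*

*Proof.* Let $\epsilon$ be a fair bit, and let $N,N'$ be independent standard Gaussians. The function
$$\phi(s)=\mathsf I\big(\sqrt{1+s\epsilon}\,N;(1+\epsilon)N'\big)$$
is continuously differentiable, and $\phi(0)=0<\phi(1)$. So there are absolute constants $s_0\in(0,1)$ and $\eta\in(0,\frac12)$ such that $\phi'\ge c$ on $[(1-\eta)s_0,(1+\eta)s_0]$.

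Put $r=\lceil2d/\kappa\rceil\le d/2$. With $X_0\sim\mathcal N(0,I_r)$, set
$$X=\epsilon\sqrt{s_0d/r}\,(X_0,0)+Z,\qquad Y=(1+\epsilon)Z'.$$
Both covariances are at most $\kappa I$. We have $i_{XY}=\phi(s_0R)$, where $R\sim\frac dr\,\mathrm{Beta}\big(\frac r2,\frac{d-r}2\big)$.

By Stirling's formula, the density of $\sqrt r(R-1)$ is at least $c$ on $[-\frac12,\frac12]$, uniformly over $1\le r\le d/2$. Comparing the events $\sqrt r(R-1)\in[\eta/2,\eta]$ and $\sqrt r(R-1)\in[-\eta,-\eta/2]$ gives $\operatorname{Var}(i_{XY})\ge c/r\ge c(1\wedge t)$. ∎

*Proof of Theorem 3.* Let $k_0$ exceed the thresholds $C$ in Lemmas 4 and 5, and take $t_0=4k_0^6$. Suppose first that $t\ge t_0$.

- If $k<k_0$, then $\Psi(k,t)\le C(\log\log t)^2$, and Lemma 4 suffices.
- If $k\ge k_0$ and $t<4k^6$, then $\Psi(k,t)\le C\log(k\wedge t)$, and Lemma 5 suffices.
- If $k\ge k_0$ and $t\ge4k^6$, both lemmas apply, and we take the larger bound.

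Finally, if $k=1$ and $t<t_0$, then $\Psi(1,t)\le C(1\wedge t)$, and Lemma 6 applies. ∎
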